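\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\intr}{\mathfrak i}
\newcommand{\std}{\mathrm{std}}
\newcommand{\fin}{\mathrm f}
\newcommand{\trans}{\mathrm{tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\kt}{\widetilde\kappa}
\DeclareMathOperator{\Gal}{Gal}
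\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\pf}{pf}

\title{The exact order of $2$-primary Kolyvagin classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve with $E(\Q)[2]=0$, and let $K$ be an imaginary quadratic field of discriminant $D<-4$ in which the bad primes of $E$ split. We determine every $2$-primary Kolyvagin class of $(E,K)$ up to an odd multiple, for all depths $M$ and all admissible conductors $n$. The $n$-transverse Selmer group has the form $\cS_{n,M}\simeq\Z/2^M\oplus A\oplus A$, and the class, after an explicit correction of order at most two, generates
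\[
c_\varphi\cdot\Tam(E)\cdot\#A\cdot\cS_{n,M}.
\]
Nothing more is assumed about the Galois image, the reduction at $2$, or the rank. Sun treated selected conductors, under surjectivity modulo $4$ and a cohomological exclusion condition. We deduce that his criterion for nonvanishing modulo $2$ holds whenever the residual image is $S_3$, and we show that it is false for cyclic cubic image. The proof identifies a divided Heegner trace with a vector of Pfaffians. Like Sun's, it relies on the $2$-primary Birch--Swinnerton-Dyer formula in corank at most one and on the Manin constant theorem.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{Derived classes and notation}
Kolyvagin conjectured that the cohomology classes derived from Heegner points do not all vanish \cite{Kol}. A finer problem is to say which classes vanish and to find the order of the others. Sun \cite{Sun} obtained results of this kind at the prime $2$ for particular conductors. Here we solve the problem at $2$ for all conductors.

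Throughout, $E/\Q$ is an elliptic curve with conductor $N$, minimal discriminant $\Delta_E$ and Tate module $T=T_2E$, and $K=\Q(\sqrt D)$ has discriminant $D$. The standing hypotheses are
\begin{equation}\label{eq:standing}
E(\Q)[2]=0,\qquad D<-4,\qquad\text{each prime dividing $N$ splits in $K$}.
\end{equation}
We fix a modular parametrization $\varphi:X_0(N)\to E$ sending $\infty$ to $O$, with Manin factor $c_\varphi$. Write $K[c]$ for the ring class field of conductor $c$, and $y_c\in E(K[c])$ for the usual compatible Heegner points.

Let $\cN_M$ be the set of squarefree products of primes $q\nmid2ND$ that are inert in $K$ and satisfy $q+1\equiv a_q\equiv0\pmod{2^M}$. The number of prime factors of $n$ is $\nu(n)$. Fix generators $\sigma_q$ of the groups $\Gal(K[q]/K[1])$ and put $D_n=\prod_{q\mid n}\sum_{i=0}^qi\sigma_q^i$. For $n\in\cN_M$, the \emph{standard class} $\kappa^{\std}_{n,M}\in H^1(K,E[2^M])$ is the unique class whose restriction to $K[n]$ is the Kummer class of $\sum_ggD_ny_n$, where $g$ runs through lifts of the elements of $\Gal(K[1]/K)$ \cite[\S4]{Gross}. It is convenient to use the combination
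\begin{equation}\label{eq:corrected}
\kt_{n,M}=\sum_{d\mid n}\Bigl(\prod_{q\mid n/d}\frac{a_q}2\Bigr)\kappa^{\std}_{d,M}.
\end{equation}
The difference $\kt_{n,M}-\kappa^{\std}_{n,M}$ is killed by $2$, and is zero for $n\in\cN_{M+1}$.

For a prime $q\in\cN_M$, let $\pi_q$ be the $q$-power Frobenius on $T$. Lift $\sigma_q$ to a generator of tame inertia, and let $\Fr_q\in G_{K_q}$ be a Frobenius lift corresponding to the uniformizer $q$. The group $G_{K_q}$ acts trivially on $E[2^M]$, and we put
\begin{equation}\label{eq:transverse}
H^1_{\trans}(K_q,E[2^M])=\Bigl\{x\in\Hom(G_{K_q},E[2^M]):\ x(\Fr_q)=\frac{\pi_q^2-1}2\,x(\sigma_q)\Bigr\}.
\end{equation}
For $q\in\cN_{M+1}$ this is the usual transverse condition $x(\Fr_q)=0$. Let $\cS_{n,M}\subset H^1(K,E[2^M])$ be the Selmer group with the condition \eqref{eq:transverse} at the primes dividing $n$ and the Kummer condition elsewhere.

\subsection{The intrinsic index and two arithmetic inputs}
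Put $\Tam(E)=\prod_{\ell\mid N}c_\ell(E)$, $T_E=v_2(\Tam(E))$ and $b_\varphi=v_2(c_\varphi)$. Following \cite[\S\S1.2, 2.2]{Sun}, define $\delta_K\in\Z_{\ge0}$ and the intrinsic index by
\[
1+2\delta_K=\sum_v\dim_{\F_2}E(\Q_v)/N_{K/\Q}E(K\otimes\Q_v),\qquad\intr(E,K)=T_E+\delta_K.
\]
For an elliptic curve $C/\Q$, let $d_2(C)$ be the dimension of $\Sel_2(C/\Q)$ and $s_2(C)$ the corank of $\Sel_{2^\infty}(C/\Q)$. We use two results from 2026 preprints, on both of which \cite{Sun} also depends.
\begin{description}
\item[(BSD2)] If $s_2(C)\le1$, then the rank and the analytic rank of $C$ equal $s_2(C)$, the group $\Sha(C/\Q)$ is finite, and the Birch--Swinnerton-Dyer formula for $C$ holds up to a rational $2$-adic unit \cite[Theorem 1.1]{OAIbsd}.
\item[(Manin)] There is a parametrization $\varphi_0$ of $E$ with odd Manin factor such that $\varphi=[2^{b_\varphi}]\circ\varphi_0$. This is deduced in \cite[Proposition 5.1]{Sun}, for irreducible $E[2]$, from the theorem that optimal curves have Manin constant $\pm1$ \cite[Theorem 1.1]{CLN}.
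\end{description}
The first is applied to a single pair of quadratic twists of $E$. The second is not needed when $c_\varphi$ is odd.

\subsection{The order formula and the criterion modulo two}
\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}. For every $M\ge1$ and every $n\in\cN_M$ there is a finite abelian group $A_{n,M}$ with
\[
\cS_{n,M}\simeq\Z/2^M\oplus A_{n,M}\oplus A_{n,M},
\]
and $\kt_{n,M}$ generates the cyclic group $c_\varphi\cdot\Tam(E)\cdot\#A_{n,M}\cdot\cS_{n,M}$. In particular, if $\#A_{n,M}=2^{\lambda_{n,M}}$, then
\[
\ord\kt_{n,M}=2^{\max\{0,\;M-b_\varphi-T_E-\lambda_{n,M}\}}.
\]
\end{theorem}

Inverting \eqref{eq:corrected} writes $\kappa^{\std}_{n,M}-\kt_{n,M}$ as an explicit sum of multiples of the classes $2^{M-1}\kt_{d,M}$. These have order at most two, so the theorem identifies each of them. It therefore determines every standard class up to an odd multiple as well.

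Let $\nu_0(n)$ be the number of primes $q\mid n$ at which Frobenius acts trivially on $E[2]$.

\begin{theorem}\label{thm:modtwo}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item For all $M$ and all $n\in\cN_M$ we have $\lambda_{n,M}\ge\delta_K+\nu_0(n)$.
\item Suppose $\Gal(\Q(E[2])/\Q)\simeq S_3$. Then
\[
\kappa^{\std}_{n,1}\ne0\text{ for some }n\in\cN_1\quad\Longleftrightarrow\quad b_\varphi=\intr(E,K)=0.
\]
In that case the least possible value of $\nu(n)$ is $\min\{d_2(E),d_2(E^D)\}$.
\item Suppose $\Gal(\Q(E[2])/\Q)\simeq\Z/3$. Then some $\kappa^{\std}_{n,1}$ is nonzero if and only if $b_\varphi=T_E=0$ and $\dim_{\F_2}\Sel_2(E/K)=1$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:example} exhibits a curve as in (3) with $b_\varphi=\intr(E,K)=0$ whose classes all vanish modulo $2$. So the hypothesis in (2) cannot be weakened to \eqref{eq:standing}.

Theorem~\ref{thm:main} comes from an equivariant identity, Theorem~\ref{thm:pfaffian}. That identity also gives a rank-one converse for characters that need not be quadratic.

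\begin{corollary}\label{cor:converse}
Assume \eqref{eq:standing}, and let $\chi$ be a character of the class group of $K$ of $2$-power order. Then $L'(E/K,\chi,1)\ne0$ if and only if the Bloch--Kato Selmer group $H^1_{\fin}(K,T\otimes\Q_2(\chi))$ is one-dimensional over $\Q_2(\chi)$.
\end{corollary}

We do not treat curves with a rational point of order two. For them restriction to $K[n]$ need not be injective, so the definition of the classes has to change, and our detection lemma does not apply.

\subsection{Relation to previous work}
The closest result is \cite[Theorem 1.2 and Corollary 1.3]{Sun}. It assumes surjectivity modulo $2^L$ for some $L\ge2$, and that a certain class $\xi_E$ lies outside $\Sel_2(E/\Q)\cap\Sel_2(E^D/\Q)$. It concerns \emph{terminal} conductors, taken from one Chebotarev family, for which two associated twists have $2$-Selmer dimensions $0$ and $1$. For these it decides nonvanishing modulo $2$, and it gives the orders at depths $M\le L$ when $\intr(E,K)=0$. Theorem~\ref{thm:main} removes both hypotheses, the restriction on the conductor, and the restriction on $\intr(E,K)$. Remark~\ref{rem:sun} recovers Sun's statement. The idea of reading off a Kolyvagin class from (BSD2) for a quadratic twist is Sun's, and our divided trace generalizes his genus point.

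For odd $p$ and large Galois image, the shape of Theorem~\ref{thm:main} is known from the theory of stub Selmer modules of Mazur--Rubin \cite{MRks}, Howard \cite{Howard} and Zanarella \cite{Zanarella}. The constant is computed, under further hypotheses, in \cite{Zhang,BCGS,CS}. That theory uses the eigenspaces of complex conjugation, and conductors at which the residual Selmer group is a line. At $2$ there is no eigenspace decomposition, and by Theorem~\ref{thm:modtwo}(1) such conductors may not exist.

Several tools are borrowed. Deformation along tamely ramified ring class characters comes from \cite{OAIconv}; see also \cite{BT}, and \cite{KL,KN} for earlier uses of primes with unit Euler factor. Passage to characteristic zero along an ultrafilter follows Sweeting \cite{Sweeting}, in the matrix form of \cite[\S3]{OAIbsd}. The latter paper also proves integrality at primes of height one before testing for a unit at one point, and it uses dyadic alternation and Pfaffian cofactors. Connecting conductors through auxiliary primes is a method of \cite{MRks}. Identity components of N\'eron models were used to detect Tamagawa numbers by Jetchev \cite{Jetchev}.

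\paragraph{Outline of the proof.}
Sections~\ref{sec:local} and \ref{sec:trace} lift $\kt_{n,M}$ to a class $z_n$ in a self-dual Selmer complex over a $\Z_2$-flat ring. Section~\ref{sec:aux} adds two tame variables. At each prime of height at most one the twisting character then has infinite order, and auxiliary primes detect all Selmer classes. This gives an alternating presentation of the Selmer group, and shows that the Heegner class is an integral multiple $u$ of the Pfaffian vector. In Section~\ref{sec:pf}, (BSD2) shows that $u$ is a unit for one conductor, and a congruence modulo $2$ carries this to every conductor. Section~\ref{sec:modtwo} computes the groups $\cS_{n,1}$.

\section{Local conditions and Selmer complexes}\label{sec:local}
\subsection{Coefficient rings}
\begin{lemma}\label{lem:image}
The groups $G_K$ and $G_\Q$ have the same image on $E[2]$, and $E(K[c])[2]=0$ for every $c$. The $G_K$-module $T\otimes\Q_2$ is absolutely irreducible.
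\end{lemma}
\begin{proof}
If $K\subset\Q(E[2])$, then $K=\Q(\sqrt{\Delta_E})$. As $D\ne-4$, some prime divides the squarefree part of $D$. It would divide $N$ and ramify in $K$, contrary to \eqref{eq:standing}. If $E(K[c])[2]\ne0$, then $\Q(E[2])\subset K[c]$, so the image is abelian, hence of order three. But $\Gal(K[c]/\Q)$ is generalized dihedral and has no such quotient. Finally, if $E$ has complex multiplication, the discriminant of the CM field divides $N$, so this field is not $K$. Thus $\operatorname{End}_K(E)=\Z$, and Faltings's theorem gives the last assertion.
\end{proof}

Call a prime $p\nmid2ND$ \emph{admissible} if $p\in\cN_1$, and \emph{silent} if $a_p$ is odd, that is, if $\Frob_p$ has order three on $E[2]$. A \emph{conductor} is a squarefree integer $c=ns$, where $n$ is a product of admissible primes and $s$ a product of silent primes. For admissible $q$, let $e_q$ be the largest power of $2$ dividing both $q+1$ and $a_q$. Let $G_c$ be the maximal $2$-quotient of $\Gal(K[c]/K)$, and put
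\[
R_c=\Z_2[G_c]\big/\bigl(1+[\sigma_q]+\dots+[\sigma_q]^{e_q-1}:q\mid n\bigr),\qquad t_q=[\sigma_q]-1.
\]
Since $\Gal(K[c]/K[1])$ is the direct product of its inertia groups, $R_c$ is free over $\Z_2$. It is reduced and local, with residue field $\F_2$. The element $t_q$ divides $e_q$, so it is not a zero divisor, and
\begin{equation}\label{eq:et}
\frac{e_q}{t_q}=-\sum_{i=0}^{e_q-1}\frac{[\sigma_q]^i-1}{t_q}\equiv\frac{e_q}2\pmod{t_q},\qquad R_c/t_q=R_{c/q}/e_q.
\end{equation}
A \emph{coefficient ring} of conductor $c$ is a local $R_c$-algebra $S$ that is finite over $\Z_2$ and has residue field $\F_2$. Let $\Psi:G_K\to S^\times$ be the character $g\mapsto[g]$, and put $T_S=T\otimes S(\Psi)$.

\subsection{Local conditions}\label{subsec:conditions}
Tensor products and linear duals $(\ )^*$ of complexes are derived. For a finite place $v$ of $K$, put $C_v=\RG(K_v,T_S)$. Complex conjugation $\tau$ inverts $\Psi$. Together with the Weil pairing and local duality it gives perfect pairings $C_v\otimes C_{\bar v}\to S[-2]$. These are symmetric in degree one, since both the Weil pairing and the cup product are skew there. For a perfect complex $U\to C_v$, let $U^\perp\to C_{\bar v}$ be the mapping fiber of $C_{\bar v}\to U^*[-2]$.

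\paragraph{Silent primes.}
If $v\mid s$, then $\RG(K_v,E[2])=0$. Hence $C_v=0$, and we put $U_v=0$.

\paragraph{Admissible primes.}
Let $q\mid n$, take $S=R_c$, and omit the subscript $q$. The element $\Fr$ acts trivially on $K[c]$, and acts on $T$ as $\pi^2$. Since $\pi^2-1=a_q\pi-(q+1)$ is divisible by $e$, we obtain an injective endomorphism $\rho=(\pi^2-1)/t$ of $T_S$. Cocycles factor through the tame group, which is generated by $\sigma$ and $\Fr$ with the relation $\Fr\,\sigma=\sigma^{q^2}\Fr$. In $R_c$ we have $[\sigma]^{q^2}=[\sigma]$ and $\sum_{i<q^2}[\sigma]^i=1$. So a cocycle $x$ is given by an arbitrary value $x(\sigma)$, together with
\begin{equation}\label{eq:cocycle}
x(\Fr)=\rho\,x(\sigma).
\end{equation}
It follows that $H^0(C_q)=0$ and $H^1(C_q)\simeq T_S/t$. Local duality gives $H^2(C_q)\simeq T_S/t$. Put
\[
U_q=H^1(C_q)[-1]=[T_S\xrightarrow{\,t\,}T_S].
\]
Both cohomology groups are torsion of projective dimension one. Duality therefore preserves the truncation triangle of $C_q$, and $U_q^\perp=U_q$. For other rings $S$ we define $U_q$ by base change. If $t=0$ in $S$, then $U_q\to C_q$ is bijective on $H^0$ and injective on $H^1$. By \eqref{eq:et} and \eqref{eq:cocycle}, its image in $H^1$ is then given by the equation in \eqref{eq:transverse}.

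\paragraph{Places prime to the conductor.}
Let $v\nmid c$. Choose a finite unramified extension $F/K_v$, with group $\Delta$, over which $\Psi$ is trivial. Let $B\subset B'$ be the $2$-adic completions of $E_0(F)\subset E(F)$, where $E_0$ denotes the points of the identity component of the N\'eron model. By Lang's theorem and the filtration of the formal group, $B$ is a cohomologically trivial $\Delta$-module. It thus has projective dimension at most one over $\Z_2[\Delta]$. The Kummer map defines
\[
U_v=\RG(\Delta,B\otimes S(\Psi))[-1]\longrightarrow C_v.
\]
The complex $U_v$ is perfect in degrees $0,1$. It is independent of $F$ and commutes with base change.

Tate's local duality for $E/F$ is a triangle $B'[-1]\to\RG(F,T)\to B'^*[-1]$. It gives a map $U_v\to U_{\bar v}^\perp$. The cone $\cK_v$ of this map is the base change of a perfect $\Z_2[\Delta]$-complex whose cohomology is $B'/B$ in degree one and the Pontryagin dual of $B'/B$ in degree two. In particular $\cK_v=0$ for $v\nmid N$.

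For each $\ell\mid N$, choose one prime $\lambda$ of $K$ above $\ell$. Represent $\cK=\bigoplus_\lambda\cK_\lambda$ by a minimal free complex $\cK^0\to\cK^1\to\cK^2$, with differential $\partial$. Fix $w\ge1$ such that $w$ and $\Frob_\lambda^w-1$ kill the geometric component group at each $\lambda$. The top cohomology groups of $\cK_\lambda$ and $\cK_\lambda^*$ are base changes of the dual of $B'/B$. Hence, for every $S$-module $Y$,
\begin{equation}\label{eq:killK}
H^0(\cK\otimes Y)\text{ and }H^2(\cK\otimes Y)\text{ are killed by }w\text{ and by }\prod_\lambda\bigl(\Psi(\Frob_\lambda)^w-1\bigr).
\end{equation}

Let $C_c$ be the Selmer complex \cite[Chapter 6]{Nek} of $T_{R_c}$ with the conditions $U_v$ at $v\nmid N$, $U_\lambda$ at $\lambda$, and $U_\lambda^\perp$ at $\bar\lambda$. If $r\nmid c$ is silent, then $C_{cr}\otimes R_c\simeq C_c$.

\subsection{Variation of the local conditions}\label{subsec:frames}
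An admissible prime $q\nmid c$ is \emph{free} for $S$ if $e_q=0$ in $S$. By \eqref{eq:et}, $S$ is then also a coefficient ring of conductor $cq$. The group $G_{K_q}$ acts trivially on $T_S$, the cohomology of $C_q$ is free, and
\[
\cV_q:=H^1(K_q,T_S)=\cV_q^{\fin}\oplus\cV_q^{\trans}
\]
is the sum of its unramified and transverse parts, both isotropic. Evaluation at $\Fr_q$ and a basis of $T$ give a basis $f_{q,1},f_{q,2}$ of $\cV_q^{\fin}$. Let $f_{q,1}^*,f_{q,2}^*$ be the dual basis of $\cV_q^{\trans}$.

For a finite set $Q$ of free primes, put $\cV=\bigoplus_{q\in Q}\cV_q$. A \emph{coordinate submodule} $L\subset\cV$ is one spanned by part of this basis. Define $C(L)$ like $C_c\otimes S$, but with the condition $H^0(K_q,T_S)\oplus(L\cap\cV_q)[-1]$ at each $q\in Q$.

To keep track of Tamagawa numbers we also use an enlarged version, marked by $\square$. Put $\cV^\square=\cV\oplus\cK^1\oplus\cK^{1*}$, with the symmetric hyperbolic pairing and dual bases on the new summands. Represent $U_{\bar\lambda}^\perp$ by a free complex containing $U_\lambda$, with quotient $\cK_\lambda$. For a direct summand $J=\bigoplus J_\lambda$ of $\cK^1$, let $U(J)$ be the inverse image of the subcomplex $[0\to J\to\cK^2]$. Suppose that the new part of a coordinate submodule $L\subset\cV^\square$ is $J\oplus J'^\perp$. To define $C^\square(L)$, impose $U(J)$ at the primes $\lambda$ and $U(J')^\perp$ at the primes $\bar\lambda$.

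\begin{proposition}\label{prop:duality}
The following statements hold for $\cV$, and likewise for $\cV^\square$.
\begin{enumerate}
\item For $L\subset L'$ there is a triangle $C(L)\to C(L')\to(L'/L)[-1]$.
\item There is an isomorphism $C(L)\simeq C(L^\perp)^*[-3]$. Under it, the connecting map $(\cV/L)[-2]\to C(L)$ is dual, up to sign, to the localization map $C(L^\perp)\to L^\perp[-1]$.
\item $C(L)$ is represented by a map $P^1\to P^2$ of finite free modules in degrees $1,2$, and $\rank P^1-\rank P^2=\rank L-\frac12\rank\cV$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) holds by construction. For (2), represent $C_q$, for $q\in Q$, by its cohomology. Represent $C_\lambda$ by a finite free complex containing $U_{\bar\lambda}^\perp$ as a termwise direct summand, and $C_{\bar\lambda}$ by the shifted dual of that complex. Local duality at these places is then a perfect pairing of complexes. The conditions attached to $L$ and $L^\perp$ are exact annihilators of each other, and the induced pairing on $\cV$ or $\cV^\square$ is the given one. All other conditions are self-dual.

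Now apply Poitou--Tate duality for Selmer complexes \cite[Theorem 6.3.4]{Nek}. It states that mutually orthogonal complements define Selmer complexes that are dual in degree three, and it holds at $2$ because $K$ is totally imaginary. The global pairing is given by the same cochain formula for every $L$. It is thus compatible with (1) and induces the local pairing on the third terms. This proves (2).

Modulo the maximal ideal, the cone of each local condition has no cohomology in negative degrees. Since $E(K)[2]=0$, we get $H^i(C(L)\otimes\F_2)=0$ for $i\le0$, and by (2) also for $i\ge3$. If $L=L^\perp$, then (2) shows that the Euler characteristic is zero. The general rank formula follows from (1).
\end{proof}

Put $\Sel_L(Y)=H^1(C(L)\otimes Y)$. It consists of the $x\in\Sel_{\cV}(Y)$ with $\loc x\in L\otimes Y$. Taking $L=0$ in (2) gives the reciprocity law
\begin{equation}\label{eq:reciprocity}
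\langle\loc x,\loc x'\rangle=0\qquad(x,x'\in\Sel_{\cV}(Y))
\end{equation}
for every $S$-algebra $Y$. The same holds with $\square$. In the plain version, only the cones at the primes $\lambda$ have cohomology in degree zero, so
\begin{equation}\label{eq:kernel}
\ker\bigl(\Sel_{\cV}(Y)\to H^1(K,T_S\otimes Y)\bigr)=H^0(\cK\otimes Y).
\end{equation}

For $m\subset Q$, let $L(m)$ be transverse at $m$ and unramified at $Q\setminus m$. In the enlarged version we add the summand $\cK^{1*}$. Then $C(L(m))=C_{cm}\otimes S$, where $m$ also denotes the product of its primes. We write $\Sel_m=\Sel_{L(m)}$. The complex $U(0)$ differs from $\bigoplus U_\lambda$ only by $\cK^2[-2]$. With $Z=\cK^{2*}$, this gives an exact sequence
\begin{equation}\label{eq:Z}
0\longrightarrow Z\otimes Y\longrightarrow\Sel_m^\square(Y)\longrightarrow\Sel_m(Y)\longrightarrow0.
\end{equation}
On $Z$, localization is the map $\pm\partial^*:Z\to\cK^{1*}$.

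\paragraph{Matrix form.}
Write $\cV$ or $\cV^\square$ as $L_0\oplus L_1$, where the $L_i$ are coordinate submodules with $L_i=L_i^\perp$. Thus $L_0=L_1^*$. Let $A:P\to P'$ be a minimal model of $C(L_0)$. By Proposition~\ref{prop:duality}, there are matrices $\beta,\gamma,\delta$ with
\begin{equation}\label{eq:matrix}
\Sel_{\cV}(Y)=\{(x,l)\in(P\oplus L_1)\otimes Y:Ax+\beta l=0\},\qquad\loc(x,l)=(\gamma x+\delta l,\,l),
\end{equation}
and there is an isomorphism
\begin{equation}\label{eq:theta}
\theta:\coker A\xrightarrow{\ \sim\ }\coker A^{t},\qquad\theta\circ\beta=\gamma^{t}.
\end{equation}

\section{Divided Heegner traces}\label{sec:trace}
We use three standard facts; see \cite[Proposition 3.7 and the proof of Proposition 6.2]{Gross}, \cite[\S4]{NekCM} and \cite[III.3.1]{GZ}.
\begin{itemize}
\item For a prime $p\nmid cND$, the trace of $y_{cp}$ to $K[c]$ is $a_py_c$ if $p$ is inert, and $(a_p-\Frob_{\fp}-\Frob_{\bar\fp})y_c$ if $p=\fp\bar\fp$ splits.
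\item If $p$ is inert, then at each prime above $p$ the reduction of $y_{cp}$ is the image of the reduction of $y_c$ under the $p$-power Frobenius.
\item At each place above $N$, the point $y_c$ lies in $E_0$ up to a rational torsion point. Here such a point has odd order.
\end{itemize}

Let $c=ns$ be a conductor. Let $\mathcal E\subset E(K[c])\otimes\Z_2$ consist of the elements lying in the completion of $E_0$ at every place above $N$. It is free over $\Z_2$ and contains $y_{ds}$ for all $d\mid n$. On $\mathcal E\otimes R_c$ we have
\[
\sum_{i=0}^q\sigma_q^i\otimes[\sigma_q]^i=\sum_{i=0}^q\sigma_q^i\otimes1+t_qD_q',\qquad
D_q'=\sum_{i=0}^q\sigma_q^i\otimes\frac{[\sigma_q]^i-1}{t_q}.
\]
Put $D'_d=\prod_{q\mid d}D_q'$. Let $g$ run through representatives of $\Gal(K[c]/K)$ modulo the subgroup generated by the $\sigma_q$ with $q\mid n$, and define
\begin{equation}\label{eq:z}
z_c=\sum_g(g\otimes[g])\sum_{d\mid n}\Bigl(\prod_{q\mid n/d}\frac{a_q}{t_q}\Bigr)D_d'(y_{ds}\otimes1).
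\end{equation}
The trace relations give
\begin{equation}\label{eq:divided}
\Bigl(\prod_{q\mid n}t_q\Bigr)z_c=\sum_{g\in\Gal(K[c]/K)}gy_c\otimes[g].
\end{equation}
The right side is invariant under the diagonal Galois action, hence so is $z_c$. By Kummer theory and inflation--restriction we may view $z_c$ as a class in $H^1(K,T_{R_c})$.

At $v\nmid c$ this class lies in $(B\otimes R_c)^\Delta=H^1(U_v)$, and at $q\mid n$ the group $H^1(U_q)$ is all of $H^1(C_q)$. The kernel \eqref{eq:kernel} vanishes for $Y=R_c$, by \eqref{eq:killK}. Thus $z_c$ is a well-defined element of $H^1(C_c)$. We keep the same name for its base changes.

\begin{proposition}\label{prop:z}
\begin{enumerate}
\item If $r\nmid c$ is silent, the image of $z_{cr}$ in $H^1(C_c)$ is a unit multiple of $z_c$.
\item If $n\in\cN_M$, the augmentation $R_n\to\Z/2^M$ sends $z_n$ to $\kt_{n,M}\in H^1(K,E[2^M])$.
\item Let $q$ be free for $S$. The $f_{q,2}^*$-coordinate of $\loc_qz_{cq}$ is a unit times the $f_{q,1}$-coordinate of $\loc_qz_c$. The same holds with the indices exchanged.
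\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from \eqref{eq:divided}, since the factor in the trace relation is congruent to $a_r$ modulo the maximal ideal. For (2), the augmentation sends $D_d'$ to $D_d$, and it sends $a_q/t_q$ to $a_q/2$ by \eqref{eq:et}.

For (3), work over $R=R_{cq}$ and omit the subscript $q$. Separate the terms of \eqref{eq:z} according to whether $q\mid d$. This gives $z_{cq}=D'z'+(a_q/t)z''$, where $z''\equiv z_c\pmod t$ and $z'$ is obtained from $z''$ by replacing each $y_{ds}$ by $y_{dqs}$.

Reduce at the chosen prime above $q$. Evaluation of Kummer cocycles at $\Fr$ identifies $E(\F_{q^2})\otimes R$ with $T_R/(\pi^2-1)$. Let $\xi\in T_R$ represent the reduction of $z''$. Then $z'$ reduces to $\pi\xi$. Inertia acts trivially on reductions, so $D'$ acts as the scalar $-(q+1)/t$. Using \eqref{eq:cocycle} and $\pi^2-a_q\pi+q=0$, we find
\[
\rho\,z_{cq}(\sigma)=z_{cq}(\Fr)\equiv\frac{a_q-(q+1)\pi}{t}\,\xi=\rho(\pi-a_q)\xi\pmod{\rho\,tT_R}.
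\]
As $\rho$ is injective, $z_{cq}(\sigma)=\pi z_c(\Fr)$ in $T_S$.

So $\loc_qz_{cq}=\Phi(\loc_qz_c)$ for the isomorphism $\Phi:\cV_q^{\fin}\to\cV_q^{\trans}$ defined by $(\Phi x)(\sigma)=\pi x(\Fr)$. For $x\in\cV_q^{\fin}$, the value $\langle x,x'\rangle$ is a unit times the Weil pairing of $x(\Fr)$ with $\pi x'(\sigma)$, where the factor $\pi$ comes from conjugation. Since $\pi^2=1$ on $T_S$, we get $\langle x,\Phi x\rangle=0$. The invertible matrix of $\Phi$ is therefore antidiagonal.
\end{proof}

\section{Auxiliary primes and alternating presentations}\label{sec:aux}
\subsection{A tame deformation in two variables}
Fix a nonprincipal ultrafilter on the positive integers. Limits, and the phrase ``for most $j$'', refer to it. Put $\Gamma=\Z_2^2$, and let $h_K$ be the class number of $K$.

\begin{lemma}\label{lem:tower}
There are distinct silent primes $r_j,r_j'>j$ and characters $\psi_j:G_{r_jr_j'}\to\Gamma/2^j\Gamma$ with the following properties. The inertia groups above $r_jr_j'$ generate a subgroup with image $h_K(\Gamma/2^j\Gamma)$. For every $\lambda\mid N$, the element $\lim_j\psi_j(\Frob_\lambda)$ of $\Gamma$ is nonzero.
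\end{lemma}
\begin{proof}
For an ideal $\mathfrak a$ of $K$, write $\mathfrak a^{h_K}=(x)$ and put $\epsilon(\mathfrak a)=x/\bar x$. If $r=\mathfrak r\bar{\mathfrak r}\equiv1\pmod{2^j}$ splits, compose $\epsilon$ with a surjection $(\mathcal O_K/\mathfrak r)^\times\to\Z/2^j$. This is a character of $G_r$ under which inertia has image $h_K(\Z/2^j)$.

No $\epsilon(\lambda)$ is a root of unity. Hence each has a nonzero Kummer homomorphism to $\Z_2(1)$ on the absolute Galois group of $K(\mu_{2^\infty},\sqrt{\Delta_E})$. Choose an element $g$ of that group on which these finitely many homomorphisms are all nonzero. They factor through a pro-$2$ extension of $K$, so we may also arrange that $g$ has order three on $E[2]$. Choose primes $\mathfrak r_j,\mathfrak r_j'$ of degree one whose Frobenius agrees with $g$ on $E[2]$, on $\mu_{2^j}$, and on the $2^j$th roots of the $\epsilon(\lambda)$. Let $\psi_j$ be the resulting pair of characters. The coordinates of $\psi_j(\Frob_\lambda)$ have bounded valuation, so the limit is nonzero.
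\end{proof}

Let $c=ns$ be a conductor. Let $R$ be $R_c$, or a quotient of $R_c$ isomorphic to $\Z_2$, or $\F_2$. Put
\[
\Lambda=R[[\Gamma]],\qquad S_j=(R/2^j)[\Gamma/2^j\Gamma].
\]
For large $j$, the character $\Psi_j=\Psi\cdot[\psi_j]$ makes $S_j$ a coefficient ring of conductor $cr_jr_j'$. An \emph{auxiliary prime} is a sequence $q=(q_j)$ with $q_j$ free for $S_j$ for most $j$. It is \emph{deep} if $2^j\mid e_{q_j}$. For $R=\F_2$, every admissible prime not dividing $c$ gives a constant auxiliary prime. A \emph{vertex} is a finite set of auxiliary primes.

Fix a finite set $Q$ of auxiliary primes. Silent primes do not change the residual Selmer complex, and each $q_j$ changes the dimension of its cohomology by a bounded amount. The complexes of Section~\ref{subsec:frames} over $S_j$ therefore have minimal models of bounded rank. Lift the matrices of all differentials, chain maps, homotopies and cocycles to the compact ring $\Lambda$, and take limits; compare \cite[\S3.1]{OAIbsd}. Modulo any open ideal, a finite part of the limit agrees with the data at level $j$ for most $j$. All matrix identities are preserved, and so are triangles and duality isomorphisms.

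We obtain complexes $C(L)$ and $C^\square(L)$ over $\Lambda$, and classes
\[
z_m\in\Sel_m(\Lambda)\qquad(m\subset Q),
\]
compatibly with enlarging $Q$. Propositions~\ref{prop:duality} and \ref{prop:z}(3) hold over $\Lambda$, as do \eqref{eq:killK}, \eqref{eq:reciprocity} and \eqref{eq:Z}--\eqref{eq:theta}. Proposition~\ref{prop:z}(1) describes two specializations, in each case up to a unit multiple of the class.
\begin{itemize}
\item[(S1)] The augmentation $\Lambda\to R$ takes the vertex $\varnothing$ to $(C_c\otimes R,z_c)$.
\item[(S2)] The reduction $\Lambda\to\Omega:=\F_2[[\Gamma]]$ takes the vertex $m$ to the vertex $n\cup m$ of the construction for $(c,R)=(1,\F_2)$. Here $n$ is identified with its set of prime factors.
\end{itemize}

Suppose $R$ is flat over $\Z_2$. Then $\Lambda$ is reduced and Cohen--Macaulay of dimension three. An element of its total ring of fractions lies in $\Lambda$ as soon as it is integral at all primes of height one. The only such prime containing $2$ is $\fp_0=\ker(\Lambda\to\Omega)$, and $\fp_0$ contains every minimal prime.

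\subsection{Simultaneous detection}
A \emph{test prime} is a prime of $\Lambda$ of height at most one if $R$ is flat, and is the zero ideal if $R=\F_2$. Its residue field is written $k(\fp)$. By Lemma~\ref{lem:tower}, one of the two annihilators in \eqref{eq:killK} lies outside any given test prime.

\begin{lemma}\label{lem:detect}
Given $Q$, take finitely many test primes $\fp_i$ and subspaces $Y_i\subset\Sel_{\cV}(k(\fp_i))$. There is a deep prime $r\notin Q$ such that $\loc_r:Y_i\to\cV_r^{\fin}\otimes k(\fp_i)$ has rank $\min\{2,\dim Y_i\}$ for every $i$. We may also require the $f_{r,1}$-coordinate to be nonzero on each $Y_i$ that is a line.
\end{lemma}
We call such a prime \emph{generic} for the $Y_i$.
\begin{proof}
By Proposition~\ref{prop:duality}(3), at level $j$ we have $\Sel_{\cV}(Y)=\Hom(X_j,Y)$, where $X_j$ is the cokernel of the transposed differential. Let $X$ be the corresponding $\Lambda$-module. Let $H_j\subset G_K$ be the common kernel of $\Psi_j$ and the action on $E[2^j]$. It is normal in $G_\Q$. The identity of $X_j$ gives a class in $H^1(K,T_{S_j}\otimes X_j)$, which restricts to a $G_K$-equivariant homomorphism $\varepsilon_j:H_j\to T\otimes X_j$. In the limit we get a homomorphism $\varepsilon:H\to T\otimes X$, where $H=\prod_jH_j$.

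Since $\dim\Lambda/\fp_i\ge2$, the elements of $\Gamma$ of finite order in $k(\fp_i)^\times$ lie on a line. Choose $\zeta\in\Lambda^\times$ in the image of $h_K\Gamma$ with infinite order in every $k(\fp_i)^\times$. By Lemma~\ref{lem:tower}, there is a sequence $g=(g_j)$ in $G_K$ that acts trivially on $T$ and has $\Psi_j(g_j)=\zeta$.

We first show that the values of $\varepsilon$ separate classes. Let $X_j'\subset X_j$ be generated by the coordinates of the values of $\varepsilon_j$. The class attached to $X_j\to X_j/X_j'$ vanishes on $H_j$. As $g_j$ is central in $G_K/H_j$, this class is killed by $\zeta-1$ in Galois cohomology. By \eqref{eq:kernel}, the module $X_j/X_j'$ is killed by $(\zeta-1)\omega$, where $\omega$ is either annihilator in \eqref{eq:killK}. The analogous statement for $X$ follows modulo each open ideal, and hence for $X$ itself.

Fix $i$ and put $k=k(\fp_i)$. Let $W\subset\Hom_k(Y_i,T\otimes k)$ be the $k$-span of the image of $\varepsilon(H)$. We have just seen that the maps in $W$ have no common kernel. Moreover $W$ is stable under $G_K$, and $T\otimes k$ is irreducible. In characteristic zero this is Lemma~\ref{lem:image}. In characteristic two it holds because $k=\operatorname{Frac}\Omega$ contains no primitive cube root of unity. A linear space of maps of rank at most one from a plane has either a common kernel or a common image line. Hence $W$ contains a map of rank two if $\dim Y_i\ge2$. If $Y_i$ is a line, then $W=\Hom_k(Y_i,T\otimes k)$. So the requirement on $Y_i$ is implied by the nonvanishing of a nonzero polynomial on $W$.

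For $h\in H$, put $\eta(h)=\varepsilon((\tau h)^2)=\varepsilon(h)+\varepsilon(\tau h\tau)$. Since $\tau$ inverts $\Psi_j$,
\[
\eta(ghg^{-1})=\zeta\,\varepsilon(h)+\zeta^{-1}\varepsilon(\tau h\tau).
\]
As $\zeta\ne\zeta^{-1}$ in $k$, the image of $\eta(H)$ also spans $W$. Adding the same identity for $g^{-1}$ shows that $\eta(H)$ is a module over $\Z[\zeta+\zeta^{-1}]$.

Choose $\eta_1,\dots,\eta_a\in\eta(H)$ spanning $W$ for every $i$. Choose $b\in\zeta+\zeta^{-1}+2\Z$ whose powers are distinct in every $k(\fp_i)$. Consider the elements $\sum_lb^{u_l}\eta_l$ with $1\le u_l\le u$. Each of our finitely many polynomials vanishes for a proportion $O(1/u)$ of the tuples $(u_l)$. So some $\eta(h)$ meets all the requirements.

By Chebotarev's theorem, choose a new prime $p_j$ with Frobenius $\tau h_j$ in a finite Galois extension of $\Q$ containing the fixed field of $\ker\varepsilon_j$. It is inert in $K$, and its Frobenius acts as $\tau$ on $E[2^j]$. Thus $r=(p_j)$ is deep, and $\loc_r$ is given by $\eta(h)$.
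\end{proof}

\begin{lemma}\label{lem:step}
Let $k$ be the residue field of a test prime.
\begin{enumerate}
\item Suppose $\dim\Sel_{L^\perp}(k)\ge2$, and let $r$ be generic for $\Sel_L(k)$ and $\Sel_{L^\perp}(k)$. Changing to the transverse condition at $r$ lowers $\dim\Sel_L(k)$ by $\min\{2,\dim\Sel_L(k)\}$.
\item Suppose $q\notin m$ and $\loc_q$ is injective on $\Sel_m(k)$. Then it is injective on $\Sel_{m\cup q}(k)$, and $\dim\Sel_m(k)+\dim\Sel_{m\cup q}(k)\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $\Sel_{L^\perp}(k)$ surjects onto $\cV_r^{\fin}\otimes k$. By \eqref{eq:reciprocity}, the new Selmer group is the kernel of $\loc_r$ on $\Sel_L(k)$. In (2), the group with no condition at $q$ embeds in the four-dimensional space $\cV_q\otimes k$, with isotropic image. It contains both groups, and they meet trivially.
\end{proof}

\subsection{Alternating presentations}
For the rest of this section $R$ is flat over $\Z_2$.

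\begin{proposition}\label{prop:alt}
Any finite set of auxiliary primes can be enlarged, by deep primes, to a set $Q$ with the following property. For each decomposition $\cV^\square=L_0\oplus L_1$ as in \eqref{eq:matrix}, there are a finite free $\Lambda$-module $P$ and an alternating form $a$ on $P\oplus L_1$ such that, functorially in $Y$,
\[
\Sel_{\cV}^\square(Y)=\{x\in(P\oplus L_1)\otimes Y:\ a(P,x)=0\}.
\]
The $L_1$-component of $\loc x$ is the projection of $x$, and its $L_0$-component is $a(\,\cdot\,,x)|_{L_1}$.
\end{proposition}
\begin{proof}
\emph{Choice of $Q$.}
By Lemma~\ref{lem:detect}, we can enlarge $Q$ until the strict group $\Sel_0(k(\fp_0))$ vanishes. Then $\Sel_0(k(\fp))=0$ at all minimal primes and at all but finitely many primes of height one. A further enlargement deals with the exceptions. By \eqref{eq:killK}, the map $\partial^*$ is injective on $Z\otimes k(\fp)$. Hence \eqref{eq:Z} gives
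\begin{equation}\label{eq:strict}
\Sel_0^\square(k(\fp))=0\quad\text{for every test prime }\fp.
\end{equation}

\emph{Choice of the decomposition.}
It suffices to treat one decomposition. Indeed, suppose we exchange a basis vector $f\in L_0$ with its dual $f^*\in L_1$. Replace $P$ by $P\oplus\Lambda f^*$. Extend $a$ to the new vector $f$ by $a(f,f^*)=1$, with $f$ orthogonal to $P$ and to the other basis vectors. The result is a presentation for the new decomposition.

Choose $L_0$ so that $\Sel^\square_{L_0}(k(\fp_0))$ has minimal dimension. Suppose it contains $x\ne0$. By \eqref{eq:strict}, $\loc x$ has a nonzero coordinate, say at $f$. By \eqref{eq:reciprocity}, exchanging $f$ and $f^*$ replaces the Selmer group by the kernel of that coordinate, which contradicts minimality. So this Selmer group is zero. The square matrix $A$ of \eqref{eq:matrix} therefore has $\det A\notin\fp_0$.

\emph{Symmetry of $A^{-1}$.}
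The entries of $A$ lie in the maximal ideal, so $\theta$ lifts to an isomorphism $P'\simeq P^*$. Use it to identify these modules. Then $AP=A^tP$, and $\beta=\gamma^t+A^t\mu$ for some matrix $\mu$. Replacing $(\gamma,\delta)$ by $(\gamma+\mu^tA,\delta+\mu^t\beta)$ does not change $\loc$, so we may assume $\gamma=\beta^t$. Over the total ring of fractions, \eqref{eq:reciprocity} says that
\begin{equation}\label{eq:schur}
\delta-\beta^tA^{-1}\beta\quad\text{is skew-symmetric}.
\end{equation}

Consider the symmetric form $\Sigma=A^{-1}+(A^t)^{-1}$ on $P^*$. The matrix $\Sigma A$ is integral because $AP=A^tP$, and $\beta^t\Sigma\beta=\delta+\delta^t$ is integral by \eqref{eq:schur}. By \eqref{eq:strict}, the submodule $AP+\beta L_1=A^tP+\gamma^tL_1$ equals $P^*$ after localization at any prime of height one. Hence $\Sigma$ is integral. A diagonal entry of $A^{-1}$ is half an entry of $\Sigma$, and it is integral at $\fp_0$. So it lies in $\Lambda$. There is thus an integral matrix $F$ such that $A^{-1}-F$ is alternating.

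\emph{The form.}
Multiply the equation in \eqref{eq:matrix} by the invertible matrix $(1-AF)^{-1}$. This replaces $A$ by the alternating matrix $A_1=(A^{-1}-F)^{-1}$, and $\beta$ by $\beta_1=\beta+A_1F\beta$. On solutions we have $\beta^tx+\delta l=\beta_1^tx+\delta_1l$, where $\delta_1=\delta-\beta^tF^t\beta_1$. Now \eqref{eq:schur}, applied to the new matrices, shows that $\delta_1$ is skew-symmetric. It is alternating because $2$ is not a zero divisor. Take
\[
a=\begin{pmatrix}-A_1&-\beta_1\\ \beta_1^t&\delta_1\end{pmatrix}.\qedhere
\]
\end{proof}

From now on we use $L_0=L(\varnothing)$, so that $L_1=\cK^1\oplus\bigoplus_{q\in Q}\cV_q^{\trans}$. By \eqref{eq:Z}, applied to $Y=\Lambda$ and $Y=\F_2$, the module $Z$ is a direct summand of $P$ orthogonal to $P$ and to every $\cV_q^{\trans}$. For $m\subset Q$, let $a_m$ be the induced alternating form on
\[
P/Z\oplus\bigoplus_{q\in m}\cV_q^{\trans}.
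\]
Then $\Sel_m(Y)$ is the radical of $a_m\otimes Y$. In particular, the parity of $\dim\Sel_m(k(\fp))$ depends neither on the vertex $m$ nor on the prime $\fp$ of $\Lambda$. We call $(c,R)$ \emph{odd} if this dimension is odd.

\subsection{Integrality of the Heegner class}
For an alternating form $a$ of odd rank, let $\pf(a)$ be the vector of signed Pfaffians obtained by deleting one row and the matching column. It lies in the radical of $a$. For a map $g$ between free modules of equal rank,
\begin{equation}\label{eq:pfchange}
g\bigl(\pf(g^*a)\bigr)=\det(g)\pf(a).
\end{equation}
Over a field, a discrete valuation ring, or $\Z/2^M$, the form $a$ is the orthogonal sum of a zero form on one vector $e_0$ and binary forms with Pfaffians $x_1,\dots,x_l$. In such a basis
\begin{equation}\label{eq:normal}
\pf(a)=\pm x_1\cdots x_l\,e_0.
\end{equation}
In particular, over a field $\pf(a)\ne0$ exactly when the radical is a line.

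\begin{proposition}\label{prop:integral}
Suppose $(c,R)$ is odd. There are a vertex $m_0$ consisting of deep primes, a presentation as in Proposition~\ref{prop:alt}, and an element $u\in\Lambda$ such that $\dim\Sel_{m_0}(k(\fp_0))=1$ and
\[
z_m\in u\Lambda^\times\pf(a_m)\qquad\text{for }m=\varnothing\text{ and }m=m_0.
\]
\end{proposition}
\begin{proof}
Starting from $\varnothing$, add deep primes one at a time. At a vertex $m$, choose the next prime to be generic, at $\fp_0$ and at all minimal primes, both for $\Sel_m$ and for the span of $z_m$. By Lemma~\ref{lem:step} and parity, a dimension of at least three drops by two, and a dimension of one is preserved. We reach a vertex $m_0$ with dimension one at $\fp_0$, and hence at all minimal primes.

Only finitely many primes $\fp$ of height one have $\dim\Sel_{m_0}(k(\fp))>1$. Continue the path, now also requiring genericity at these primes, until we reach a vertex $m_1$ with dimension one at each of them. Apply Proposition~\ref{prop:alt} with $Q\supset m_1$, and put $p_m=\pf(a_m)$. We have $z_{m_1}=up_{m_1}$ for some $u$ in the total ring of fractions.

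We claim that $z_m\in u\Lambda^\times p_m$ at every vertex of the path. Suppose this holds at $m\cup r$, and let $\phi$ be the $f_{r,1}$-coordinate on $\Sel_m$. By the expansion formula for Pfaffians, $\phi(p_m)$ is, up to sign, the Pfaffian of $a_m$ bordered by $f_{r,1}^*$. So is the $f^*_{r,2}$-coordinate of $p_{m\cup r}$. Proposition~\ref{prop:z}(3) now gives $\phi(z_m-\epsilon up_m)=0$ for some $\epsilon\in\Lambda^\times$.

Consider a minimal prime. If $\Sel_m$ is a line there, then $\phi$ is injective on it. Otherwise $p_m=0$ there, so $\phi(z_m)=0$, and genericity forces $z_m=0$. In both cases $z_m=\epsilon up_m$. This proves the claim.

At each prime of height one, either $p_{m_0}$ or $p_{m_1}$ has a unit coordinate. The classes $z_{m_0}$ and $z_{m_1}$ are integral, so $u\in\Lambda$.
\end{proof}

\section{The Pfaffian formula and the orders of the classes}\label{sec:pf}
All the classes are linear in the parametrization. By (Manin), we may therefore assume in the proofs of this section that $c_\varphi$ is odd.

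\subsection{The Tamagawa factor}
\begin{proposition}\label{prop:tamagawa}
In the setting of Proposition~\ref{prop:integral}, let $\Lambda\to R\to S=\Z/2^M$ be a specialization for which $\Psi$ is trivial on the decomposition groups above $N$. Let $\cS\subset H^1(K,T_S)$ be defined by the Kummer conditions above $N$ and by the images of the $H^1(U_v)$ elsewhere. Then $\cS\simeq\Z/2^M\oplus A\oplus A$ for a finite group $A$, and the image of $z_c$ generates $u\Tam(E)\cdot\#A\cdot\cS$. The corresponding Selmer group over $\Z/2$ has dimension $1+2\dim A[2]$.
\end{proposition}
\begin{proof}
Over $S$, the complex $\cK$ is the reduction of a free $\Z_2$-complex with $H^0=0$ and $\#H^1=2^{T_E}$. Let $W\subset\cK^1$ be the reduction of its module of $1$-cocycles. This is a direct summand, and $\partial:\cK^0\to W$ has determinant $2^{T_E}$ up to a unit. The inverse image of $[\cK^0\to W]$ in $\bigoplus U_{\bar\lambda}^\perp$ is the Kummer condition $\bigoplus B'\otimes S[-1]$.

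Consider the Selmer group for $U(W)$ and $U(W)^\perp$, with unramified conditions at $Q$. By Proposition~\ref{prop:alt}, it is the radical of $a$ on $P\oplus W$. Since $\partial W=0$, the complex $U(W)$ has the same image in local $H^1$ as the Kummer condition. By duality, so does $U(W)^\perp$. Our group therefore surjects onto $\cS$.

The kernel is the sum of the groups $H^0$ of the local cones. The cone of $U(W)\to\bigoplus U_{\bar\lambda}^\perp$ is $[\cK^0\to\cK^1/W]$, with zero differential. At the primes $\bar\lambda$ the cone is $U(W)^*[-2]$, whose $H^0$ is $Z$. Thus the kernel is $Z'=\cK^0\oplus Z$, and the projection of $\cK^0$ to $W$ is $\pm\partial$. All of this also holds over $\Z/2$, so $Z'$ is a free direct summand of $P\oplus W$. Hence $\cS$ is the radical of the induced alternating form $a'$ on $(P\oplus W)/Z'$, and similarly modulo $2$.

The natural map $g:P/Z\to(P\oplus W)/Z'$ is a map between free modules of equal rank. It satisfies $g^*a'=a_\varnothing$, and $\det g$ is a unit times $2^{T_E}$. By \eqref{eq:pfchange}, the image of $z_c$ is a unit multiple of $u\,2^{T_E}\pf(a')$. Now use \eqref{eq:normal}, with $A=\bigoplus_iS/x_iS$.
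\end{proof}

\subsection{A quadratic twist of rank one}
\begin{lemma}\label{lem:twist}
There is a squarefree integer $d\equiv1\pmod8$ such that $|d|$ is a conductor, $d$ is a square in $\Q_\ell$ for every $\ell\mid N$, and $d_2(E^d)+d_2(E^{dD})=1$.
\end{lemma}
\begin{proof}
We modify $d$ in steps, starting from $d=1$. Let $(x,y)$ be the current pair of dimensions. Initially $x+y$ is odd, by the $2$-parity theorem \cite{Monsky}, since $E$ and $E^D$ have opposite root numbers.

Let $F$ be generated by $\sqrt{-1}$ and the $\sqrt\ell$ with $\ell\mid2NDd$. Choose a new prime $q$ with Frobenius $\tau h$, where $h$ fixes $F(E[2])$. Then $q$ is admissible, and $-q$ is a square at every $\ell\mid2NDd$. If $\Delta_E<0$, replace $d$ by $-qd$. If $\Delta_E>0$, then $\tau$ is trivial on $E[2]$. In this case also choose a silent prime $r$ whose Frobenius on $F(\sqrt q)$ is $\tau$, and replace $d$ by $qrd$.

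For both curves only the condition at $q$ changes. Let $e=\dim E[2]/(\tau-1)$, and let $t$ be the rank of $\loc_q$ on one of the two Selmer groups. By \cite[Proposition 3.3]{MRtw}, its dimension changes by $t'-t$, where $0\le t'\le e-t$ and $t'\equiv e-t\pmod2$.

The localization of a class $\xi$ is $\xi(\tau)+\tau\xi(h)$ modulo $(\tau-1)E[2]$. Restriction to $F(E[2])$ is injective, since the Galois group has a normal subgroup of order three without fixed vectors. So, as $h$ varies, $\xi(h)$ is equidistributed in $E[2]$ for each $\xi\ne0$. For independent $\xi,\xi'$, either $(\xi(h),\xi'(h))$ is equidistributed in $E[2]^2$, or the Galois image is cyclic and $\xi'=\omega\xi$ for an automorphism $\omega$ of $E[2]$ of order three.

Suppose $\Delta_E<0$, so that $e=1$ and the image is $S_3$. We can then detect both groups whenever they are nonzero. The available moves are $(x,y)\to(x-1,y-1)$ for $x,y\ge1$, and $(x,0)\to(x-1,1)\to(x-2,0)$ for $x\ge3$.

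Suppose $\Delta_E>0$, so that $e=2$. Two independent classes have independent localizations with probability at least $3/8$. A nonzero class has nonzero localization with probability $3/4$. These two events must intersect. For $x\ge2$ and $y\ge1$ we can thus move to $(x-2,y)$ or $(x-2,y-2)$. From $(x,0)$ with $x\ge3$ we move to $(x-2,0)$ or $(x-2,2)$. In the latter case the previous move, with the roles exchanged, lowers the sum.

In both cases an odd sum $x+y\ge3$ can be replaced by a smaller odd sum.
\end{proof}

Fix such a $d$, and write $c_0=|d|=n_0s_0$. The character $\chi$ of $K(\sqrt d)/K$ is a ring class character of conductor $c_0$, and $\chi(\sigma_q)=-1$ for $q\mid n_0$. It defines a quotient $R_{c_0}\to\Z_2$.

\begin{proposition}\label{prop:anchor}
The pair $(c_0,\Z_2)$ is odd, and its element $u$ is a unit.
\end{proposition}
\begin{proof}
Put $E'=E^d$. Over $\Z_2$ we have $T_{\Z_2}=T_2E'$, and $U_v$ is the Kummer condition of $E'$ for every $v\nmid N$. The Cassels--Tate pairing shows that $d_2-s_2$ is even and nonnegative for each twist of $E$. Hence $\{s_2(E^d),s_2(E^{dD})\}=\{0,1\}$. So $\dim H^1(C_{c_0}\otimes\Q_2)=1$, and the pair is odd by (S1).

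Apply (BSD2) to both twists. The Birch--Swinnerton-Dyer quotient is invariant under isogeny and Weil restriction \cite{Milne}. Thus $E'(K)$ has rank one, $\Sha(E'/K)$ is finite, and up to a rational $2$-adic unit
\[
L'(E'/K,1)=\frac{\|\omega_E\|^2}{c_0\sqrt{|D|}}\;\widehat h_K(P_0)\cdot\#\Sha(E'/K)\cdot4^{\nu(n_0)}\Tam(E)^2.
\]
Here $P_0$ generates $E'(K)$ modulo torsion, and $\|\omega_E\|^2=\int_{E(\mathbf C)}|\omega_E\wedge\overline{\omega_E}|$ for a minimal differential $\omega_E$. We have used that $\omega_E/\sqrt d$ is a minimal differential on $E'/K$. The Tamagawa number of $E'$ is $c_\ell(E)$ at both places above $\ell\mid N$. At $v\mid c_0$ the type is $I_0^*$ and the Tamagawa number is $\#E(K_v)[2]$, which is $4$ for $v\mid n_0$ and $1$ for $v\mid s_0$.

Let $P_\chi=\sum_g\chi(g)gy_{c_0}$. The Gross--Zagier formula \cite[Theorem 1.1]{CST} reads
\[
L'(E'/K,1)=\frac{\|\omega_E\|^2}{c_\varphi^2\,c_0\sqrt{|D|}}\;\widehat h_K(P_\chi).
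\]
By \eqref{eq:divided}, $P_\chi=(-2)^{\nu(n_0)}z_{c_0}$. So the index of $z_{c_0}$ in $E'(K)\otimes\Z_2$ has valuation $T_E+\frac12v_2(\#\Sha(E'/K))$.

Now apply Proposition~\ref{prop:tamagawa} with $M$ large. Then $\cS=\Sel_{2^M}(E'/K)$ and $A\oplus A\simeq\Sha(E'/K)[2^\infty]$. Comparing the two indices shows that $u$ has odd image in $\Z_2$. Since $\Lambda$ is local, $u$ is a unit.
\end{proof}

\subsection{Transfer between conductors}
Take $(c,R)=(1,\F_2)$, so that $\Lambda=\Omega$, and put $k=\operatorname{Frac}\Omega$. Let $m$ be a vertex such that $\Sel_m(k)$ is a line and $z_m\ne0$. For each localization $O$ of $\Omega$ at a prime of height one, define
\[
\operatorname{def}_O(m)=2\operatorname{length}\bigl(\Sel_m(O)/Oz_m\bigr)-\operatorname{length}(X_m\otimes O)_{\rm tors},
\]
where $X_m$ represents the functor $\Sel_m$. Call $m$ \emph{exact} if it satisfies the two conditions above and $\operatorname{def}_O(m)=0$ for every $O$.

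By \eqref{eq:normal}, a Pfaffian vector has defect zero. A nonzero element of $\Omega$ without prime divisors is a unit. Hence (S2) gives, for every odd pair $(ns,R)$ as in Proposition~\ref{prop:integral},
\begin{equation}\label{eq:exact}
u\in\Lambda^\times\quad\Longleftrightarrow\quad n\cup m_0\text{ is exact}.
\end{equation}

\begin{lemma}\label{lem:edge}
Suppose $q\notin m$ and $\loc_q$ is injective on $\Sel_m(k)$. Then $m$ is exact if and only if $m\cup q$ is exact.
\end{lemma}
\begin{proof}
Suppose one of the two is exact. By Lemma~\ref{lem:step}(2) and Proposition~\ref{prop:z}(3), both classes have nonzero localization at $q$, and both Selmer groups are lines. We may assume that the $f_{q,1}$-coordinate $x$ of $z_m$ is nonzero. Let $L^\flat$ be obtained from $L(m)$ by replacing $f_{q,1}$ with $f_{q,1}^*$.

Use \eqref{eq:matrix} over $O$, with $L_0=L(m)$. The group $\Sel_{L^\flat}$ is the kernel of $A$ bordered by one column $\beta_1$ of $\beta$ and the matching row $\gamma_1$ of $\gamma$. The bordered determinant is $-\gamma_1\operatorname{adj}(A)\beta_1$. We have $\operatorname{adj}(A)=\mu\,e\,e'^t$, where $e$ and $e'$ generate $\ker A$ and $\ker A^t$, and the valuation of $\mu$ is the length of $(X_m\otimes O)_{\rm tors}$. By \eqref{eq:theta}, the scalars $\gamma_1e$ and $e'^t\beta_1$ have equal valuation. Therefore
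\[
\operatorname{def}_O(m)=2v_O(x)-\operatorname{length}H^2(C(L^\flat)\otimes O).
\]
The same submodule $L^\flat$ arises from $L(m\cup q)$ by replacing $f_{q,2}^*$ with $f_{q,2}$. So the same formula holds for $m\cup q$, with the $f^*_{q,2}$-coordinate of $z_{m\cup q}$ in place of $x$. That coordinate is a unit multiple of $x$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Every vertex $m'$ becomes exact after adding suitable deep primes. If $\Sel_{m'}(k)$ is a line, then $m'$ itself is exact.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:anchor} and \eqref{eq:exact}, there is an exact vertex $m$. Start with $Q_0=m\cup m'$. Add deep primes $p_1,\dots,p_l$ in turn, each generic for all the groups $\Sel_L(k)$ defined at that stage. Write $\mathbf p$ for the set of new primes.

Let $m''\subset Q_0$ and $q\in Q_0\setminus m''$. Let $L$ be $L(m''\cup\{p_1,\dots,p_i\})$ with its $q$-component replaced by zero. Proposition~\ref{prop:duality}(3) gives $\dim\Sel_{L^\perp}(k)\ge2$. By Lemma~\ref{lem:step}(1), each new prime lowers $\dim\Sel_L(k)$ until it is zero. So for large $l$, Lemma~\ref{lem:edge} applies to every pair $m''\cup\mathbf p$, $m''\cup q\cup\mathbf p$.

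If a Selmer group has dimension at most two, a generic prime is injective on it. By Lemma~\ref{lem:step}(2), the next group again has dimension at most two. Hence Lemma~\ref{lem:edge} applies at each step from $m$ to $m\cup\mathbf p$. It follows that $m\cup\mathbf p$ is exact, and then so is $m'\cup\mathbf p$. If $\Sel_{m'}(k)$ is a line, the same reasoning leads from $m'\cup\mathbf p$ back to $m'$.
\end{proof}

\subsection{Proof of the order formula}
\begin{theorem}\label{thm:pfaffian}
Assume \eqref{eq:standing}, and let $c$ be any conductor. There is an alternating form $a$ on a free $R_c$-module of odd rank such that $H^1(C_c\otimes Y)$ is the radical of $a\otimes Y$, functorially in $Y$, and
\[
z_c\in c_\varphi R_c^\times\pf(a).
\]
\end{theorem}
\begin{proof}
Write $c=ns$. Proposition~\ref{prop:transfer} gives a set $\mathbf p$ of deep primes such that $\Sel_{n\cup\mathbf p}(k)$ is a line. By (S2), the pair $(c,R_c)$ is odd. Take $m_0$ and $u$ from Proposition~\ref{prop:integral}. The vertex $n\cup m_0$ is exact by Proposition~\ref{prop:transfer}, so $u$ is a unit by \eqref{eq:exact}. Now specialize $a_\varnothing$ by (S1).
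\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:tamagawa} to the augmentation $R_n\to\Z/2^M$. By Section~\ref{subsec:conditions}, the group $\cS$ is $\cS_{n,M}$. The image of $z_n$ is $\kt_{n,M}$ by Proposition~\ref{prop:z}(2), and we have just shown that $u$ is a unit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
Specialize Theorem~\ref{thm:pfaffian}, with $c=1$, along $\chi$. The radical becomes the Bloch--Kato Selmer group. It is a line exactly when $\sum_g\chi(g)gy_1\ne0$. By the Gross--Zagier formula \cite{GZ}, this is equivalent to $L'(E/K,\chi,1)\ne0$.
\end{proof}

\section{Nonvanishing modulo two}\label{sec:modtwo}
Fix $n\in\cN_1$. For a place $v$ of $\Q$, put $E_v=E$ if $v\nmid n$. If $v=q\mid n$, let $E_v$ be the twist of $E$ by $\pm q\equiv1\pmod4$. Base change through the quadratic character $R_q\to\Z_2$ shows that \eqref{eq:transverse}, for $M=1$, is the Kummer condition of this twist over $K_q$. Thus $\cS_{n,1}$ is defined by the Kummer conditions of the curves $E_v$.

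Let $\alpha_v,\alpha_v'\subset H^1(\Q_v,E[2])$ be the Kummer images of $E_v$ and $E_v^D$. Let $\cS^\cap(n)$ and $\cS^+(n)$ be the Selmer groups over $\Q$ with conditions $\alpha_v\cap\alpha'_v$ and $\alpha_v+\alpha'_v$. In particular $\cS^\cap(1)=\Sel_2(E/\Q)\cap\Sel_2(E^D/\Q)$. The following estimate adapts Kramer's argument in \cite{Kramer}.

\begin{proposition}\label{prop:kramer}
Put $h(n)=1+2\delta_K+2\nu_0(n)$. Then
\begin{equation}\label{eq:kramer}
h(n)+\dim\cS^\cap(n)\le\dim\cS_{n,1}\le h(n)+2\dim\cS^\cap(n).
\end{equation}
Consequently, $\kt_{n,1}\ne0$ if and only if $b_\varphi=\intr(E,K)=\nu_0(n)=0$ and $\cS^\cap(n)=0$.
\end{proposition}
\begin{proof}
By \cite[Proposition 7]{Kramer}, the corestriction of the Kummer condition over $K\otimes\Q_v$ is $\alpha_v\cap\alpha_v'$. By duality, the inverse image of that condition under restriction is $\alpha_v+\alpha_v'$. The cohomology sequence of $0\to E[2]\to\operatorname{Ind}_K^{\Q}E[2]\to E[2]\to0$ therefore gives an exact sequence
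\[
0\longrightarrow\cS^+(n)\longrightarrow\cS_{n,1}\longrightarrow\cS^\cap(n).
\]
The Greenberg--Wiles formula gives
\[
\dim\cS^+(n)-\dim\cS^\cap(n)=\sum_v\dim\frac{\alpha_v}{\alpha_v\cap\alpha_v'}=\sum_v\dim\frac{E_v(\Q_v)}{N_{K/\Q}E_v(K\otimes\Q_v)}.
\]
The places $v\nmid n$ contribute $1+2\delta_K$. For $q\mid n$, the $2$-primary part of $E_q(K_q)$ is $E[2]$. The contribution of $q$ is thus the dimension of $\ker(1+\pi_q)/\operatorname{im}(1+\pi_q)$ on $E[2]$. This is $2$ if $\pi_q$ is trivial and $0$ if it is a transposition. We obtain \eqref{eq:kramer}. By Theorem~\ref{thm:main}, $\kt_{n,1}\ne0$ exactly when $b_\varphi=T_E=0$ and $\dim\cS_{n,1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modtwo}]
Proposition~\ref{prop:tamagawa} gives $1+2\lambda_{n,M}\ge\dim\cS_{n,1}$, so (1) follows from \eqref{eq:kramer}. The relation \eqref{eq:corrected} is unitriangular. Hence it suffices to prove (2) and (3) for the classes $\kt_{n,1}$. In case (3) we have $\nu_0(n)=\nu(n)$, so only $n=1$ can give a nonzero class, and Theorem~\ref{thm:main} decides when it does.

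In case (2), necessity follows from Proposition~\ref{prop:kramer}. Assume now that $b_\varphi=\intr(E,K)=0$. Let $q\nmid n$ be admissible, with $\pi_q$ a transposition on $E[2]$. In passing from $\cS^\cap(n)$ to $\cS^\cap(nq)$, the unramified line at $q$ is replaced by a complementary line \cite[Lemma 2.11]{MRtw}. So the dimension drops by at most one. If some $\xi\in\cS^\cap(n)$ has $\loc_q\xi\ne0$, then pairing with $\xi$ shows that $\loc_q$ vanishes on $\cS^\cap(nq)$. The dimension then drops by exactly one.

Such a prime exists for every $\xi\ne0$. Indeed, by Lemma~\ref{lem:image} there is $g\in G_\Q$ that is nontrivial on $K$ and a transposition on $E[2]$. The restriction of $\xi$ to $G_{K(E[2])}$ is nonzero, hence surjects onto $E[2]$. We can therefore choose $h$ in this group with $\xi(gh)\notin(g-1)E[2]$, and take $q$ with Frobenius $gh$.

By Proposition~\ref{prop:kramer}, nonzero classes exist, and the least value of $\nu(n)$ is $\dim\cS^\cap(1)$. When $\delta_K=0$, one of $\Sel_2(E/\Q)$ and $\Sel_2(E^D/\Q)$ contains the other \cite[Proposition 2.3]{Sun}. So this dimension is $\min\{d_2(E),d_2(E^D)\}$.
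\end{proof}

\begin{remark}\label{rem:sun}
For a terminal conductor $n$ of \cite{Sun}, all Frobenius elements are transpositions, and one of the two mixed Selmer groups containing $\cS^\cap(n)$ is zero. Also $n\in\cN_2$, so $\kt_{n,1}=\kappa^{\std}_{n,1}$. Proposition~\ref{prop:kramer} thus contains the criterion of \cite[Theorem 1.2]{Sun}, from which the orders stated there follow.

The proposition also explains the exclusion condition. Suppose the representation modulo $4$ is surjective and $\xi_E\in\cS^\cap(1)$. By \cite[Proposition 3.3]{Sun}, $\xi_E$ is locally trivial at every prime of $\cN_2$ with transposition Frobenius. Hence $\kappa^{\std}_{n,1}=0$ for all $n\in\cN_2$. In this case the nonzero classes of Theorem~\ref{thm:modtwo}(2) necessarily involve a prime outside $\cN_2$.
\end{remark}

\section{An example with cyclic cubic image}\label{sec:example}
Take
\[
E:\quad y^2=f(x)=x^3+11x^2-14x+1,\qquad K=\Q(\sqrt{-7}),
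\]
and a parametrization with odd Manin factor. The cubic $f$ has discriminant $163^2$ and no root modulo $7$, so the residual image has order three. The bad primes are $2$ and $163$, and both split in $K$. Tate's algorithm gives type $IV$ at $2$ and type $II$ at $163$, so $T_E=0$. The only nonzero local norm index is at the real place, where it is one. Hence $\delta_K=0$ and $\intr(E,K)=0$.

Consider $P_1=(0,1)$ and $P_2=(2,5)$. The points $P_1$ and $P_1+P_2$ lie on the bounded real component, so neither is divisible by $2$. Modulo $5$, the cubic has the root $-1$, and $x(P_2)+1=3$ is not a square. So $P_2$ is not divisible by $2$ either. It follows that $\dim\Sel_2(E/K)\ge d_2(E)\ge2$. Theorem~\ref{thm:modtwo}(3) now gives
\[
\kappa^{\std}_{n,1}=0\qquad\text{for every }n\in\cN_1,
\]
although $b_\varphi=\intr(E,K)=0$.

\begin{thebibliography}{99}
\bibitem{BCGS} A.~Burungale, F.~Castella, G.~Grossi and C.~Skinner, \emph{Non-vanishing of Kolyvagin systems and Iwasawa theory}, arXiv:2312.09301.
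\bibitem{BT} A.~Burungale and Y.~Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.
\bibitem{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.
\bibitem{CS} F.~Castella and T.~Sano, \emph{On refined nonvanishing conjectures by Kurihara and Kolyvagin}, arXiv:2601.14504.
\bibitem{CLN} Z.~Chi, S.~Liu and P.~Nie, \emph{On the Manin constant}, arXiv:2610.25672.
\bibitem{Gross} B.~H.~Gross, \emph{Kolyvagin's work on modular elliptic curves}, in: $L$-functions and arithmetic (Durham, 1989), Cambridge Univ. Press, 1991, 235--256.
\bibitem{GZ} B.~H.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.
\bibitem{Howard} B.~Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004), 1439--1472.
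\bibitem{Jetchev} D.~Jetchev, \emph{Global divisibility of Heegner points and Tamagawa numbers}, Compos. Math. \textbf{144} (2008), 811--826.
\bibitem{Kol} V.~A.~Kolyvagin, \emph{On the structure of Selmer groups}, Math. Ann. \textbf{291} (1991), 253--259.
\bibitem{Kramer} K.~Kramer, \emph{Arithmetic of elliptic curves upon quadratic extension}, Trans. Amer. Math. Soc. \textbf{264} (1981), 121--135.
\bibitem{KL} D.~Kriz and C.~Li, \emph{Goldfeld's conjecture and congruences between Heegner points}, Forum Math. Sigma \textbf{7} (2019), e15.
\bibitem{KN} D.~Kriz and A.~C.~Nordentoft, \emph{Horizontal $p$-adic $L$-functions}, arXiv:2310.20678.
\bibitem{MRks} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.
\bibitem{MRtw} B.~Mazur and K.~Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575.
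\bibitem{Milne} J.~S.~Milne, \emph{On the arithmetic of abelian varieties}, Invent. Math. \textbf{17} (1972), 177--190; and \emph{Arithmetic duality theorems}, 2nd ed., 2006, \S I.7.
\bibitem{Monsky} P.~Monsky, \emph{Generalizing the Birch--Stephens theorem. I. Modular curves}, Math. Z. \textbf{221} (1996), 415--420.
\bibitem{Nek} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).
\bibitem{NekCM} J.~Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, in: $L$-functions and Galois representations, Cambridge Univ. Press, 2007, 471--547.
\bibitem{OAIconv} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint, 2026, \url{github.com/openai/math}.
\bibitem{OAIbsd} OpenAI, \emph{The two-primary Birch--Swinnerton-Dyer formula in Selmer corank at most one}, preprint, 2026, \url{github.com/openai/math}.
\bibitem{Sun} Z.~Sun, \emph{Nonvanishing of $2$-primary Kolyvagin classes via simultaneous quadratic twists}, arXiv:2610.31631.
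\bibitem{Sweeting} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.
\bibitem{Zanarella} M.~Zanarella, \emph{On Howard's main conjecture and the Heegner point Kolyvagin system}, arXiv:1908.09197.
\bibitem{Zhang} W.~Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. \textbf{2} (2014), 191--253.
\end{thebibliography}
\end{document}
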